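\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\C}{\mathscr{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\FUN}{\mathrm{FUN}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Distributive Laws via Homotopy Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{KZ pseudomonads, lax-idempotent monads, pseudo-distributive laws, coherence}

\begin{abstract}
Let $T$ and $P$ be pseudomonads on a 2-category, one of which is KZ or coKZ. We show that a pseudo-distributive law of $T$ over $P$ is the same thing as an ordinary distributive law between the induced monads on the homotopy category, and that there is at most one. Thus no modifications, no coherence axioms and not even pseudonaturality need to be supplied.

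For $P$ a KZ pseudomonad we show that none of Beck's five equations can be omitted in general, although one becomes unnecessary when idempotents split. Finally, we prove that the same one-dimensional criterion holds for monads on an $(\infty,2)$-category, where the space of distributive laws is empty or contractible.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A distributive law $\lambda\colon TP\to PT$ between monads is a family of morphisms subject to five equations: naturality, two triangles and two pentagons \cite{beck}. For pseudomonads each equation is replaced by a chosen invertible 2-cell, and the chosen cells must be coherent. Marmolejo gave nine coherence axioms \cite{m99}, which were reduced to eight by Marmolejo and Wood \cite{mw08} and to five by Walker \cite{w21}.

Less is needed when $P$ is a KZ, or lax idempotent, pseudomonad \cite{kock,zob}, such as the free cocompletion under a class of colimits. The case in which $T$ is also KZ or coKZ was treated in \cite[Section 11]{m99}, \cite{mrw} and \cite{mw12}. For arbitrary $T$, Walker \cite[Theorem 35]{w19} showed that it is enough to give a pseudonatural transformation and three invertible modifications satisfying three axioms. Equivalently, $T$ must preserve admissible maps and certain canonical 2-cells must exhibit left extensions. He deduced that such laws are essentially unique.

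How much of this remaining two-dimensional structure has to be given in advance? We show that none of it does. Suppose that 1-cells $\lambda_A\colon TPA\to PTA$ satisfy Beck's five equations up to unspecified isomorphisms, with no relation between the isomorphisms for different objects, morphisms or equations. Then the $\lambda_A$ are the components of a pseudo-distributive law. Moreover, it is enough that \emph{either} of the two pseudomonads be KZ or coKZ. The lifting problem is therefore decided in an ordinary category, whose morphisms are the isomorphism classes of 1-cells.

The main point is that, for $P$ a KZ pseudomonad, three of the five equations force $\lambda_A$ to be right adjoint to $Ty_A$ in the Kleisli bicategory of $P$. The conditions that remain are all invariant under isomorphism of 1-cells. That an arbitrary isomorphism can make a canonical comparison invertible is an idea we take from work on non-canonical isomorphisms \cite{lack,ln}, and the two elementary lemmata on adjunctions that we use are known. Abell\'an and Blom \cite{ab} use similar lemmata to describe the algebras of a lax-idempotent monad on an $(\infty,2)$-category, and announce that such a monad is determined by its unit. We know of no earlier result recovering a pseudo-distributive law from incoherent data.

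In Section \ref{background} we fix notation and collect what we need about adjunctions, left extensions and KZ pseudomonads.

In Section \ref{main} we prove the main result, Theorem \ref{mainthm}. When $P$ is KZ the last step of the existence proof is an appeal to Walker's theorem. The case in which $T$ is KZ is easier, and rests on the known description of its pseudoalgebras.

In Section \ref{consequences} we determine which of the five equations are needed when $P$ is KZ. The pentagon for the multiplication of $P$ may be dropped if idempotents split, and in general no equation may be dropped. We also show that ``KZ'' cannot be weakened to ``property-like''.

In Section \ref{infty} we pass to $(\infty,2)$-categories, where a distributive law involves infinitely many coherences. The same five equations in the homotopy category still suffice, and the resulting law is unique up to a contractible space of choices.

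\section{Background\label{background}}

Here we set out our conventions and recall some facts for later use. The results of this section hold equally in bicategories.

\subsection{Pseudomonads and Homotopy Categories}

We write $\cdot$ or juxtaposition for horizontal composition and $\circ$ for vertical composition, and we suppress associativity and pseudofunctoriality constraints. For 1-cells, $f\cong g$ means that some invertible 2-cell $f\to g$ exists. For 2-cells, $\phi\sim\psi$ means that $\psi=a\circ\phi\circ b$ for some invertible $a$ and $b$. We will often use that $f\cong g$ implies $f\cdot\phi\sim g\cdot\phi$ and $\phi\cdot f\sim\phi\cdot g$.

The \emph{homotopy category} $h\C$ of a 2-category $\C$ has the objects of $\C$, and isomorphism classes of 1-cells as morphisms. A pseudomonad $(T,u,m)$ on $\C$ induces an ordinary monad $hT$ on $h\C$. We write $\text{ps-}T\text{-alg}$ for the 2-category of pseudoalgebras and pseudomorphisms.

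The \emph{Kleisli bicategory} $\C_P$ of a pseudomonad $(P,y,\mu)$ has hom-categories $\C(A,PB)$, identities $y_A$, and composition
\[
G\bullet F=\overline{G}\cdot F,\qquad\text{where }\overline{G}=\mu\cdot PG.
\]
There are pseudofunctors $\C\to\C_P$, $f\mapsto f_*=y\cdot f$, and $\C_P\to\C$, $F\mapsto\overline{F}$. There are also natural isomorphisms
\[
G\bullet f_*\cong G\cdot f,\qquad f_*\bullet G\cong Pf\cdot G,\qquad\overline{f_*}\cong Pf.
\]

\subsection{Adjunctions and Left Extensions}

We call an adjunction a \emph{coreflection} if its unit is invertible. The following lemma combines Par\'e's observation on idempotents \cite[Exercise IV.1.4]{cwm} with a standard criterion \cite[Lemma 2.1.11]{rv}.

\begin{lem}\label{recognise}
Let $l\colon X\to Y$ and $r\colon Y\to X$ satisfy $rl\cong\id$, and let $\eps\colon lr\to\id$ be a 2-cell with $\eps l$ invertible. Then there is an idempotent $e\colon r\to r$ with $e\sim r\eps$. If $e$ splits through $r_0$, then there is a coreflection $l\dashv r_0$. In particular, if $r\eps$ is invertible then there is a coreflection $l\dashv r$.
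\end{lem}

\begin{proof}
For $x,x'\colon Z\to X$ consider the whiskering maps
\[
\Hom(x,x')\longrightarrow\Hom(lx,lx')\longrightarrow\Hom(rlx,rlx').
\]
Their composite is bijective. The second is injective, because $\psi\circ\eps lx=\eps lx'\circ lr\psi$. So the first is bijective, and there is an invertible $\eta\colon\id\to rl$ with $\eps l\circ l\eta=1$.

Put $e=r\eps\circ\eta r$. By interchange,
\[
e\circ e=r\eps\circ r\eps lr\circ rl\eta r\circ\eta r=e.
\]
As $\eta$ is invertible we have $\eta rl=rl\eta$, and so $el=1$. Suppose that $e=s\circ p$ with $p\circ s=1_{r_0}$. Then $pl\circ\eta$ is invertible, and we take it as unit, with $\eps\circ ls$ as counit. The two triangle composites are $\eps l\circ lel\circ l\eta=1$ and $p\circ e\circ s=1$. Finally, an invertible idempotent is an identity.
\end{proof}

The next lemma is in \cite[Section 1]{ab}; compare \cite{ln}.

\begin{lem}\label{mate}
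Let $l\dashv r$ and $l'\dashv r'$ be coreflections, and let an invertible 2-cell $l'f\to gl$ be given. If $fr\cong r'g$, then its mate $fr\to r'g$ is invertible.
\end{lem}

\begin{proof}
The mate is the composite $fr\to r'l'fr\to r'glr\to r'g$. The first two cells are invertible. The third is $r'g\eps\sim fr\eps$, where $\eps$ is the counit of $l\dashv r$, and $r\eps$ is invertible.
\end{proof}

\begin{defn}
Given $L\colon X\to Y$, we call $H\colon Y\to Z$ an \emph{$L$-extension} if whiskering $\Hom(H,H')\to\Hom(HL,H'L)$ is bijective for all $H'\colon Y\to Z$.
\end{defn}

This property depends only on the isomorphism class of $H$. If it holds, then \emph{every} invertible 2-cell $K\to HL$ exhibits $H$ as a left extension of $K$ along $L$. If $H$ and $H'$ are both $L$-extensions, then each isomorphism $HL\to H'L$ comes from a unique isomorphism $H\to H'$.

\begin{lem}\label{extension}
Let $P$ be a pseudomonad and $L\colon X\to Y$ a 1-cell, with a coreflection $L_*\dashv R$ in $\C_P$. Then $\overline{K}\cdot R$ is an $L$-extension for every $K\colon X\to PZ$. In particular, so are $R$ and all 1-cells $Pg\cdot R$.
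\end{lem}

\begin{proof}
Precomposition gives a coreflection $(-\bullet R)\dashv(-\bullet L_*)$ between $\C(X,PZ)$ and $\C(Y,PZ)$. The right adjoint of a coreflection is bijective on morphisms whose domain is a value of the left adjoint. Here the right adjoint is isomorphic to $-\cdot L$.
\end{proof}

\subsection{KZ Pseudomonads and their Algebras}

A pseudomonad $(P,y,\mu)$ is \emph{KZ} if its unit constraint is the counit of an adjunction $\mu\dashv yP$, and \emph{coKZ} if it is KZ on $\C^{\mathrm{co}}$. We use the following facts about a KZ pseudomonad \cite{m97,mw12}.

\begin{enumerate}
\item[(K1)] There is a coreflection $Py\dashv\mu$, and a modification $\theta\colon Py\to yP$ such that $\theta\cdot y$ and $\mu\cdot\theta$ are invertible.
\item[(K2)] For each $F\colon A\to PB$, the 1-cell $\overline{F}$ is a $y_A$-extension. So it is the left extension of $F$ along $y_A$, exhibited by an isomorphism.
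\item[(K3)] A 1-cell $a\colon PA\to A$ underlies a pseudoalgebra if and only if $a\dashv y_A$ with invertible counit. A 1-cell $f$ between pseudoalgebras $(A,a)$ and $(B,b)$ underlies a pseudomorphism if and only if the mate $b\cdot Pf\to f\cdot a$ of its naturality cell is invertible, and it then does so uniquely. Every 2-cell between pseudomorphisms is an algebra 2-cell.
\end{enumerate}

Following Bunge and Funk \cite{bf}, a 1-cell $L$ is \emph{$P$-admissible} if $PL$ has a right adjoint.

The conditions in (K3) can be read off from the homotopy category. We state this with the letter $T$, since that is how it will be used.

\begin{lem}\label{algebras}
Let $(T,u,m)$ be a KZ pseudomonad.
\begin{enumerate}
\item A 1-cell $a\colon TA\to A$ is an $hT$-algebra if and only if $a\dashv u_A$ with invertible counit. Hence an object has at most one $hT$-algebra structure.
\item A 1-cell $f\colon(A,a)\to(B,b)$ is a morphism of $hT$-algebras if and only if the mate $b\cdot Tf\to f\cdot a$ is invertible.
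\item Every morphism of $hT$-algebras $H\colon(TX,m_X)\to(B,b)$ is a $u_X$-extension.
\end{enumerate}
\end{lem}

\begin{proof}
(1) One direction follows from (K3). For the other, suppose that $a\cdot u_A\cong\id$ and $a\cdot Ta\cong a\cdot m_A$. The 2-cell
\[
\id\cong Ta\cdot Tu_A\xrightarrow{\;Ta\cdot\theta_A\;}Ta\cdot u_{TA}\cong u_A\cdot a
\]
becomes invertible when whiskered with $u_A$. It also does so when whiskered with $a$, since $a\cdot Ta\cdot\theta_A\sim a\cdot m_A\cdot\theta_A$. Apply Lemma \ref{recognise} in $\C^{\mathrm{co}}$.

(2) This is Lemma \ref{mate} in $\C^{\mathrm{co}}$.

(3) We have $H\cong b\cdot T(H\cdot u_X)$. The second factor is a $u_X$-extension by (K2), and the left adjoint $b$ preserves left extensions.
\end{proof}

\section{Pseudo-Distributive Laws from Beck Laws\label{main}}

Throughout this section, $(T,u,m)$ and $(P,y,\mu)$ are pseudomonads on a 2-category $\C$. We first describe the notions of distributive law to be compared. We then state the main theorem and reduce it to the results of the last three subsections.

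\subsection{Notions of Distributive Law}

\begin{defn}[\cite{m99,mw08}]
A \emph{pseudo-distributive law} of $T$ over $P$ is a pseudonatural transformation $\lambda\colon TP\to PT$ with invertible modifications
\begin{align*}
\omega_1&\colon Pu\to\lambda\cdot uP, & \omega_3&\colon Pm\cdot\lambda T\cdot T\lambda\to\lambda\cdot mP,\\
\omega_2&\colon yT\to\lambda\cdot Ty, & \omega_4&\colon\mu T\cdot P\lambda\cdot\lambda P\to\lambda\cdot T\mu,
\end{align*}
subject to eight axioms. An \emph{isomorphism} of such laws is an invertible modification $\lambda\to\lambda'$ commuting with the four $\omega_i$.
\end{defn}

A law can be transported along any family of invertible 2-cells $\lambda_A\to\lambda'_A$, and the family then becomes an isomorphism of laws.

The eight axioms and two of their consequences are listed in \cite[Appendix A]{gl}. We need five of these ten conditions. The first says:
\begin{enumerate}
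\item[(U1)] $\omega_1\cdot y$ and $\omega_2\cdot u$ agree modulo the naturality cells $y_u$ and $u_y$.
\end{enumerate}
The other four say that the cell on the left below equals the composite on its right. In them, $\cong$ denotes the evident constraint cells of $T$ and $P$.
\begin{enumerate}
\item[(U2)] With arrows given by instances of $\omega_2^{\pm1}$,
\begin{align*}
\omega_3\cdot T^2y:\quad & Pm\cdot\lambda T\cdot T\lambda\cdot T^2y\to Pm\cdot\lambda T\cdot TyT\to Pm\cdot yT^2\\
&\qquad\cong yT\cdot m\to\lambda\cdot Ty\cdot m\cong\lambda\cdot mP\cdot T^2y,\\
\omega_4\cdot TyP:\quad & \mu T\cdot P\lambda\cdot\lambda P\cdot TyP\to\mu T\cdot P\lambda\cdot yTP\cong\lambda\cdot T\mu\cdot TyP.
\end{align*}
\item[(U3)] With arrows given by instances of $\omega_1^{\pm1}$,
\begin{align*}
\omega_3\cdot uTP:\quad & Pm\cdot\lambda T\cdot T\lambda\cdot uTP\cong Pm\cdot\lambda T\cdot uPT\cdot\lambda\\
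&\qquad\to Pm\cdot PuT\cdot\lambda\cong\lambda\cdot mP\cdot uTP,\\
\omega_4\cdot uP^2:\quad & \mu T\cdot P\lambda\cdot\lambda P\cdot uP^2\to\mu T\cdot P\lambda\cdot PuP\to\mu T\cdot P^2u\\
&\qquad\cong Pu\cdot\mu\to\lambda\cdot uP\cdot\mu\cong\lambda\cdot T\mu\cdot uP^2.
\end{align*}
\end{enumerate}

We will use the following part of Walker's theorem.

\begin{thm}[{\cite[Definition 33, Theorem 35]{w19}}]\label{walker}
Let $P$ be KZ. A pseudo-distributive law of $T$ over $P$ exists if and only if the following hold.
\begin{enumerate}
\item $T$ preserves $P$-admissible maps.
\item For each $A$, the left extension $\lambda_A$ of $y_{TA}$ along $Ty_A$ is exhibited by an invertible 2-cell $\omega_2^A$.
\item For each left extension $(\overline{F},c_F)$ of a 1-cell $F\colon D\to PA$ along $y_D$, the 2-cell $\lambda_A\cdot Tc_F$ exhibits $\lambda_A\cdot T\overline{F}$ as a left extension along $Ty_D$.
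\item The pastings of $\omega_2^A$ with the naturality cells $u_{y_A}$ and $m_{y_A}$ exhibit $\lambda_A\cdot u_{PA}$ and $\lambda_A\cdot m_{PA}$ as left extensions along $y_A$ and $T^2y_A$ respectively.
\end{enumerate}
\end{thm}

Our hypothesis will be the following, in which no 2-cell is specified.

\begin{defn}
A \emph{Beck law} of $T$ over $P$ is a family of 1-cells $\lambda_A\colon TPA\to PTA$ such that, for all objects $A$ and 1-cells $f\colon A\to B$,
\begin{align}
\lambda_B\cdot TPf&\cong PTf\cdot\lambda_A,\tag{N}\\
\lambda_A\cdot Ty_A&\cong y_{TA},\tag{P1}\\
\lambda_A\cdot T\mu_A&\cong\mu_{TA}\cdot P\lambda_A\cdot\lambda_{PA},\tag{P2}\\
\lambda_A\cdot u_{PA}&\cong Pu_A,\tag{T1}\\
\lambda_A\cdot m_{PA}&\cong Pm_A\cdot\lambda_{TA}\cdot T\lambda_A.\tag{T2}
\end{align}
That is, the family represents a distributive law of $hT$ over $hP$ on $h\C$.
\end{defn}

\subsection{The Main Theorem}

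\begin{thm}\label{mainthm}
Let $T$ and $P$ be pseudomonads on a 2-category $\C$, at least one of which is KZ or coKZ. The following are equivalent:
\begin{enumerate}
\item[(a)] $P$ lifts to a pseudomonad on $\textnormal{ps-}T\textnormal{-alg}$;
\item[(b)] there is a pseudo-distributive law of $T$ over $P$;
\item[(c)] there is a Beck law of $T$ over $P$;
\item[(d)] $hP$ lifts to a monad on the category of $hT$-algebras.
\end{enumerate}
Moreover:
\begin{enumerate}
\item[(i)] any two Beck laws have isomorphic components;
\item[(ii)] every Beck law is the family of components of a pseudo-distributive law;
\item[(iii)] between any two pseudo-distributive laws there is exactly one isomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Reversing 2-cells does not affect any of the statements, so we may assume that $P$ or $T$ is KZ.

The equivalence (a)$\iff$(b) holds for all pseudomonads \cite{m99,chp}, and (c)$\iff$(d) is Beck's theorem \cite{beck} for $h\C$. For (b)$\implies$(c), forget the 2-cells.

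The implication (c)$\implies$(b) and statement (i) are proved in Theorem \ref{overkz} when $P$ is KZ, and in Proposition \ref{ofkz} when $T$ is KZ. For (ii), take any pseudo-distributive law. By (i) its components are isomorphic to the given ones, and we transport it along such isomorphisms. Statement (iii) is Proposition \ref{unique}.
\end{proof}

\subsection{Beck Laws over a KZ Pseudomonad}

In this subsection $P$ is KZ. We begin by showing that the components of a Beck law are right adjoints. Given any family $\lambda_A\colon TPA\to PTA$, put
\[
\kappa_A=\overline{\lambda_A}\cdot\lambda_{PA}\colon TP^2A\to PTA,\qquad\phi_A=\kappa_A\cdot T\theta_A.
\]

\begin{prop}\label{adjoint}
Let the family $\lambda$ satisfy \textup{(N)} and \textup{(P1)}.
\begin{enumerate}
\item There is an idempotent $e_A\sim\phi_A$ on $\lambda_A$. If it splits through $\lambda_A^0$, then there is a coreflection $(Ty_A)_*\dashv\lambda_A^0$ in $\C_P$.
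\item If \textup{(P2)} also holds, then there is a coreflection $(Ty_A)_*\dashv\lambda_A$ in $\C_P$.
\end{enumerate}
\end{prop}

\begin{proof}
We apply Lemma \ref{recognise} in $\C_P$ to $l=(Ty_A)_*$ and $r=\lambda_A$. By (P1), $r\bullet l\cong y_{TA}$. Choose isomorphisms witnessing (N) at $y_A$ and (P1) at $PA$, and let $\eps$ be the composite
\[
l\bullet r\cong PTy_A\cdot\lambda_A\cong\lambda_{PA}\cdot TPy_A\xrightarrow{\;\lambda_{PA}\cdot T\theta_A\;}\lambda_{PA}\cdot Ty_{PA}\cong y_{TPA}.
\]
Then $\eps\bullet l\sim\lambda_{PA}\cdot T(\theta_A\cdot y_A)$ is invertible, and $r\bullet\eps\sim\phi_A$. This gives (1). If (P2) holds, then $\kappa_A\cong\lambda_A\cdot T\mu_A$. Hence $\phi_A\sim\lambda_A\cdot T(\mu_A\cdot\theta_A)$ is invertible, which gives (2).
\end{proof}

Taking $T$ to be the identity, we see in particular that $(y_A)_*\dashv\id_{PA}$ is a coreflection in $\C_P$.

\begin{prop}\label{admissible}
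Suppose that there is a coreflection $(Ty_A)_*\dashv\lambda_A$ for each $A$. Then $T$ preserves $P$-admissible maps, and there are coreflections
\[
(T^2y_A)_*\dashv\lambda_{TA}\cdot T\lambda_A.
\]
\end{prop}

\begin{proof}
Let $L\colon A\to B$ be given, with $PL\dashv\rho$ in $\C$, and put $k=(Ty_B)_*$. The composite
\[
k\bullet(TL)_*\cong(TPL)_*\bullet(Ty_A)_*
\]
has the right adjoint $q=\lambda_A\bullet(T\rho)_*$. As the left adjoint of a coreflection, $k$ is representably fully faithful. So the unit of this adjunction is also the unit of an adjunction
\[
(TL)_*\dashv q\bullet k\cong\lambda_A\cdot T(\rho\cdot y_B),
\]
and it is invertible if $PL\dashv\rho$ is a coreflection. Applying $\overline{(-)}$ shows that $PTL$ has a right adjoint. For the last claim take $L=Ty_A$ and $\rho=\overline{\lambda_A}$, so that $\rho\cdot y_{TPA}\cong\lambda_A$.
\end{proof}

\begin{thm}\label{overkz}
If $P$ is KZ and a Beck law exists, then it is unique up to isomorphism of components, and a pseudo-distributive law exists.
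\end{thm}

\begin{proof}
Let $\lambda$ be a Beck law. Uniqueness follows from Proposition \ref{adjoint}(2) and the uniqueness of adjoints. We check the conditions of Theorem \ref{walker}.

Condition (1) is Proposition \ref{admissible}. By Lemma \ref{extension}, $\lambda_A$ is a $Ty_A$-extension, so any isomorphism witnessing (P1) serves as $\omega_2^A$ in (2).

The 2-cells named in (3) and (4) are invertible. It therefore suffices to check that the 1-cells concerned are extensions along the stated maps. By (P2) and (N),
\[
\lambda_A\cdot T\overline{F}\cong\overline{\lambda_A}\cdot\lambda_{PA}\cdot TPF\cong\overline{\lambda_A}\cdot PTF\cdot\lambda_D\cong\overline{\lambda_A\cdot TF}\cdot\lambda_D,
\]
which is a $Ty_D$-extension by Lemma \ref{extension}. By (T1) and (K2), $\lambda_A\cdot u_{PA}\cong Pu_A$ is a $y_A$-extension. By (T2), Proposition \ref{admissible} and Lemma \ref{extension},
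\[
\lambda_A\cdot m_{PA}\cong Pm_A\cdot(\lambda_{TA}\cdot T\lambda_A)
\]
is a $T^2y_A$-extension.
\end{proof}

\subsection{Beck Laws of a KZ Pseudomonad}

\begin{prop}\label{ofkz}
If $T$ is KZ and a Beck law exists, then it is unique up to isomorphism of components, and a pseudo-distributive law exists.
\end{prop}

\begin{proof}
Beck laws, up to isomorphism of components, correspond bijectively to liftings of $hP$ to $hT$-algebras. By Lemma \ref{algebras}(1) there is at most one such lifting.

Let $\mathscr{A}\subseteq\C$ be the locally full sub-2-category of objects admitting an $hT$-algebra structure, and of 1-cells which are morphisms of $hT$-algebras. A lifting of $hP$ shows that $P$ preserves the objects and 1-cells of $\mathscr{A}$, and that $y_A$ and $\mu_A$ lie in $\mathscr{A}$ whenever $A$ does. So $P$ restricts to a pseudomonad on $\mathscr{A}$.

By (K3) and Lemma \ref{algebras}, the forgetful 2-functor $\text{ps-}T\text{-alg}\to\mathscr{A}$ is surjective on objects and an isomorphism on hom-categories. Choosing a pseudoalgebra structure on $PA$ for each $A\in\mathscr{A}$ therefore lifts $P$ to $\text{ps-}T\text{-alg}$. This lifting gives a pseudo-distributive law.
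\end{proof}

\subsection{Uniqueness of the Coherence Data}

When $P$ is KZ, the following makes precise the essential uniqueness in \cite[Corollary 49]{w19}.

\begin{prop}\label{unique}
If $P$ or $T$ is KZ, then between any two pseudo-distributive laws $(\lambda,\omega_i)$ and $(\lambda',\omega_i')$ there is exactly one isomorphism.
\end{prop}

\begin{proof}
Suppose that $P$ is KZ. Both $\lambda_A$ and $\lambda_A'$ are $Ty_A$-extensions, so there is a unique invertible $\sigma_A\colon\lambda_A\to\lambda_A'$ commuting with $\omega_2$ and $\omega_2'$. Any isomorphism of laws must have these components. After transport along $\sigma$ we may assume that $\lambda_A=\lambda'_A$ and $\omega_2=\omega_2'$, and we must show that the remaining data agree.

The naturality cell at $f\colon A\to B$ has as its domain the $Ty_A$-extension $PTf\cdot\lambda_A$. Its restriction along $Ty_A$ is determined by $\omega_2$, because $\omega_2$ is a modification. By Lemma \ref{extension}, the domains of $\omega_1^A$, $\omega_3^A$ and $\omega_4^A$ are extensions along $y_A$, $T^2y_A$ and $Ty_{PA}$ respectively. Their restrictions are determined by $\omega_2$ through (U1) and (U2). So the two laws coincide.

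Now suppose that $T$ is KZ. The lifting of $hP$ makes $PTA$ an $hT$-algebra, on which both laws agree. The 1-cells
\[
\lambda_A,\qquad PTf\cdot\lambda_A,\qquad y_{TA},\qquad\lambda_A\cdot m_{PA},\qquad\lambda_A\cdot T\mu_A
\]
are morphisms of $hT$-algebras with free domain. By Lemma \ref{algebras}(3) they are extensions along $u_{PA}$, $u_{PA}$, $u_A$, $u_{TPA}$ and $u_{P^2A}$ respectively. We repeat the argument above with $\omega_1$ in place of $\omega_2$, using (U1) and (U3).
\end{proof}

\section{Consequences and Examples\label{consequences}}

We first note that the lifting problem cannot see the two-dimensional structure of $T$.

\begin{cor}
Let $P$ be KZ or coKZ, and let $T$ and $T'$ be pseudomonads inducing isomorphic monads on $h\C$. Then $P$ lifts to $\textnormal{ps-}T\textnormal{-alg}$ if and only if it lifts to $\textnormal{ps-}T'\textnormal{-alg}$.
\end{cor}

\begin{proof}
Condition (d) of Theorem \ref{mainthm} involves only $hT$ and $hP$.
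\end{proof}

\subsection{Omitting the Multiplication of $P$}

Since no coherence is left to remove, we ask whether any of the five equations can go. The hypothesis of the next theorem holds for the small cocompletion of categories, and in every locally ordered 2-category.

\begin{thm}\label{split}
Let $P$ be KZ, and suppose that idempotents split in each category $\C(X,PY)$. If a family $\lambda$ satisfies \textup{(N)}, \textup{(P1)}, \textup{(T1)} and \textup{(T2)}, then there is a pseudo-distributive law of $T$ over $P$ whose components are retracts of the $\lambda_A$.
\end{thm}

\begin{proof}
Say that a 2-cell has \emph{image} $I$ if it factors as a split epimorphism onto $I$ followed by a split monomorphism. Images are unique up to isomorphism and invariant under $\sim$. They are preserved by pseudofunctors and by horizontal composition. By Proposition \ref{adjoint}(1), $\phi_A$ has an image $\lambda_A^0$, which is a retract of $\lambda_A$, and $(Ty_A)_*\dashv\lambda_A^0$ is a coreflection. By Theorem \ref{mainthm} it suffices to show that $\lambda^0$ is a Beck law.

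(P1) This holds because the unit of the coreflection is invertible.

(P2) Since $Py_A\dashv\mu_A$, the 1-cells $\lambda_A^0\bullet(T\mu_A)_*$ and $\lambda_A^0\bullet\lambda_{PA}^0$ are right adjoint to $(T(Py_A\cdot y_A))_*$ and $(T(y_{PA}\cdot y_A))_*$ respectively. These left adjoints are isomorphic.

(N) By (N) for $\lambda$ we have $\kappa_B\cdot TP^2f\cong PTf\cdot\kappa_A$. As $\theta$ is a modification, it follows that $\phi_B\cdot TPf\sim PTf\cdot\phi_A$. Take images.

(T1) By (T1) for $\lambda$ we have $\kappa_A\cdot u_{P^2A}\cong Pu_A\cdot\mu_A$. So $\phi_A\cdot u_{PA}\sim Pu_A\cdot\mu_A\cdot\theta_A$, which has image $Pu_A$.

(T2) Using (T2) for $\lambda$ twice, and then (N) at the 1-cell $\lambda_A$, we get
\begin{align*}
\kappa_A\cdot m_{P^2A}&\cong\mu_{TA}\cdot P(Pm_A\cdot\lambda_{TA}\cdot T\lambda_A)\cdot\lambda_{TPA}\cdot T\lambda_{PA}\\
&\cong Pm_A\cdot\kappa_{TA}\cdot T(P\lambda_A\cdot\lambda_{PA}).
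\end{align*}
Hence $\phi_A\cdot m_{PA}\sim Pm_A\cdot\kappa_{TA}\cdot T\psi$, where $\psi=P\lambda_A\cdot\lambda_{PA}\cdot T\theta_A$. By (N) and (P1), after composing with isomorphisms we may regard $\psi$ as a 2-cell
\[
Py_{TA}\cdot\lambda_A\to y_{PTA}\cdot\lambda_A.
\]
Whiskering with $\mu_{TA}$ is bijective on such 2-cells, because $Py_{TA}\dashv\mu_{TA}$ is a coreflection. Also $\mu_{TA}\cdot\theta_{TA}$ is an invertible 2-cell between 1-cells isomorphic to the identity. So $\psi$ is the horizontal composite $\theta_{TA}\cdot d$ for a unique $d\colon\lambda_A\to\lambda_A$, and $d\sim\mu_{TA}\cdot\psi\sim\phi_A$. Therefore
\[
\phi_A\cdot m_{PA}\sim Pm_A\cdot\phi_{TA}\cdot Td,
\]
and taking images gives $\lambda_A^0\cdot m_{PA}\cong Pm_A\cdot\lambda_{TA}^0\cdot T\lambda_A^0$.
\end{proof}

\subsection{Independence of the Five Equations}

Let $\Cat$ be the 2-category of locally small categories. Let $(-)_\bot$ be the KZ 2-monad on $\Cat$ which freely adjoins an initial object $\bot$.

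Several of our examples come from one construction. Take a 2-functor $F\colon\mathscr{D}\to\Cat$, a pseudomonad $Q$ on $\mathscr{D}$ and a pseudomonad $R$ on $\Cat$. On $\C=\mathscr{D}\times\Cat$ put
\begin{equation}\label{glue}
P=Q\times R,\qquad T(A,B)=(A,\,B+FA).
\end{equation}
The unit of $T$ is the coproduct injection, and its multiplication is the codiagonal. A family of functors $\alpha_A\colon FQA\to RFA$ defines a family $\lambda$ with identity first component and second component
\[
[R\iota_1,\;R\iota_2\cdot\alpha_A]\colon RB+FQA\to R(B+FA).
\]
Checking on each summand shows that (T1) and (T2) always hold. It also shows that (N), (P1) and (P2) follow respectively from
\[
\alpha_{A'}\cdot FQf\cong RFf\cdot\alpha_A,\qquad\alpha_A\cdot Fy_A\cong y_{FA},\qquad\alpha_A\cdot F\mu_A\cong\overline{\alpha_A}\cdot\alpha_{QA}.
\]

\begin{prop}\label{independent}
For each of the five equations there are a pseudomonad $T$, a KZ pseudomonad $P$ and a family $\lambda$ satisfying the other four, such that there is no pseudo-distributive law of $T$ over $P$.
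\end{prop}

\begin{proof}
\textsc{Omitting} (N) \textsc{or} (P1). In \eqref{glue} let $\mathscr{D}$ be the ordered set $\{t\colon0\to1\}$, let $Q$ be constant at $1$, and let $R=(-)_\bot$. Let $Ft$ be the inclusion of a point in a two-point discrete category. Since $P(t,\id_\emptyset)$ is an identity, (N) and (P1) together would make $F1\to(F1)_\bot$ factor through $(Ft)_\bot$ up to isomorphism. This is false, so there is no law. On the other hand, taking both $\alpha_A$ constant at $\bot$ satisfies every equation except (P1). Taking $\alpha_1=y_{F1}$, and $\alpha_0$ constant at the point of $F0$, satisfies every equation except (N).

\textsc{Omitting} (P2). In \eqref{glue} let $\mathscr{D}=\Cat$ and let $F$ be the identity. Inside the free coproduct completion, let $QA$ be the full subcategory of nonempty finite families, and $RA$ that of families indexed by a set of cardinality $1$ or $\aleph_0$. Both classes of index sets contain the singletons and are closed under sums indexed by the class. So $Q$ and $R$ are KZ pseudomonads.

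For a nonempty finite set $I$, let $E(I)$ be the set of eventually constant sequences in $I$. It is functorial in $I$. It is a singleton if $I$ is, and is countably infinite otherwise. The formula
\[
\alpha_A\big((a_i)_{i\in I}\big)=(a_{\lim s})_{s\in E(I)}
\]
therefore defines functors satisfying (N) and (P1). If a law existed, then $Ty_{(\mathbf{1},\emptyset)}$ would be $P$-admissible, so $R\mathbf{1}\to RQ\mathbf{1}$ would have a right adjoint. Its value at the two-element family in $Q\mathbf{1}$ would receive exactly two maps from the singleton family. No object of $R\mathbf{1}$ does.

\textsc{Omitting} (T1) \textsc{or} (T2). Let $\C=\Cat$ and $P=(-)_\bot$. By Proposition \ref{adjoint}(2), a family satisfying (N), (P1) and (P2) is the only candidate for a law. So it suffices to give such families for which exactly one of (T1) and (T2) fails.

If $T$ is constant at $\mathbf{1}$ and $\lambda_A=y_{\mathbf{1}}$, then (T2) holds, and (T1) fails at $\bot$.

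Next let $T$ be the 2-monad for categories with an object $0$ and an endofunctor $x$ such that $x0=0$ and $x^2$ is constant at $0$. Thus $TA=A+A+\mathbf{1}$, with objects $a$, $xa$ and $0$. Let $\lambda_A\colon T(A_\bot)\to(TA)_\bot$ be the inclusion on $TA$, and let it send both $\bot$ and $x\bot$ to $\bot$. Then (N), (P1), (P2) and (T1) hold. The two sides of (T2) send $xx\bot$ to $0$ and to $\bot$, which are not isomorphic.
\end{proof}

\subsection{Examples}

KZ pseudomonads are property-like in the sense of Kelly and Lack \cite{kl}, so that their algebra structures are essentially unique. This alone is not enough for Theorem \ref{mainthm}.

\begin{example}
In \eqref{glue} let $\mathscr{D}$ be the category of posets, with only identity 2-cells. Let $Q$ adjoin a least element, let $R$ be the identity, and let $FA$ be the discrete category on the set $A+\{1,2\}$. A poset has at most one $Q$-algebra structure, and $P$ is property-like. For $i=1,2$, let $\alpha^i_A\colon FQA\to FA$ fix $FA$ and send the new least element to $i$. These give two strict distributive laws with non-isomorphic components.
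\end{example}

\begin{example}\label{day}
Let $TA=\sum_nA^n$ be the free strict monoidal category on $A$, and let $P$ be the small cocompletion. On $(PA)^n$, define $\lambda_A$ as the functor which is cocontinuous in each variable and extends $A^n\to TA\to PTA$. Then (P1) holds by construction. In each of the other four equations, both sides are cocontinuous in each variable and agree on representables, so they are isomorphic. By Theorem \ref{mainthm} nothing more has to be checked, and we recover the lifting of $P$ to monoidal categories by convolution \cite{ik}.
\end{example}

\section{Monads on $(\infty,2)$-Categories\label{infty}}

We now show that a Beck law also determines all higher coherences. This section does not use Theorem \ref{walker}.

For $(\infty,2)$-categories $\mathscr{A}$ and $\mathscr{B}$, write $\FUN(\mathscr{A},\mathscr{B})$ for the $(\infty,2)$-category of functors and $\Fun(\mathscr{A},\mathscr{B})$ for its underlying $\infty$-category. The latter are the homs of an $(\infty,2)$-category $\mathbb{K}$ of $(\infty,2)$-categories, taken in a fixed universe. A \emph{monad} on an object $C$ of an $(\infty,2)$-category $\X$ is an associative algebra in $\X(C,C)$. A monad $P$ on $\C\in\mathbb{K}$ is \emph{lax-idempotent} if $\mu\dashv yP$ in $\FUN(\C,\C)$, and \emph{oplax-idempotent} if it is lax-idempotent on $\C^{\mathrm{co}}$.

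Replacing each hom of $\C$ by its homotopy category gives a bicategory $h_2\C$, and we put $h\C=h(h_2\C)$. Monads on $\C$ induce pseudomonads on $h_2\C$, which are KZ in the lax-idempotent case. In particular, Beck laws make sense. For a lax-idempotent monad, (K1) holds already in $\FUN(\C,\C)$ \cite[Section 2]{ab}.

We use the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{ha} and the following three results.

\begin{enumerate}
\item[(H1)] \cite{heine} Eilenberg--Moore objects are lax limits, and $\mathbb{K}$ has them. A morphism is monadic if and only if it has a left adjoint and is representably monadic. If $\X$ has Eilenberg--Moore objects, then the monadic morphisms form a reflective subcategory of the right adjoints in $\X_{/C}$, and this subcategory is dual to the $\infty$-category of monads on $C$. The reflection sends a right adjoint to the Eilenberg--Moore object of its monad.
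\item[(H2)] \cite[Section 4]{haug}, \cite{agh} A morphism of $\FUN(\mathscr{A},\mathscr{B})$ has a right (or left) adjoint if and only if its components do and the mates of its naturality squares are invertible.
\item[(H3)] \cite[Theorem A]{ab} For a lax-idempotent monad $S$ on $\mathscr{A}$, the forgetful functor $\mathscr{A}^S\to\mathscr{A}$ is the inclusion of a locally full subcategory. Its objects are those whose unit has a left adjoint with invertible counit. Its morphisms are those for which the mate of the unit's naturality square is invertible. The dual holds for oplax-idempotent monads.
\end{enumerate}

Given a monad $P$ on $\C$, let $\C_P\subseteq\C^P$ be the full subcategory of free algebras, with free-forgetful adjunction $J\dashv G$. Then $h_2(\C_P)$ is the Kleisli bicategory of $P$ on $h_2\C$. For any $\mathscr{Z}$, the functor
\[
J^*\colon\Fun(\C_P,\mathscr{Z})\to\Fun(\C,\mathscr{Z})
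\]
is conservative and has the left adjoint $G^*$. A $J^*$-split simplicial object is pointwise split, so it has a pointwise colimit, which $J^*$ preserves. Thus $J^*$ is monadic, with monad $-\circ P$. In other words, $J$ is the Eilenberg--Moore object of $P$ in $\mathbb{K}^{\mathrm{op}}$.

\subsection{Three Spaces of Distributive Laws}

A morphism $V\colon D\to C$ of $\X$, viewed as an object of $\FUN([1],\X)$, has a monoidal $\infty$-category of endomorphisms
\[
\End(V)=\X(D,D)\times_{\X(D,C)}\X(C,C).
\]

\begin{defn}
Let $T$ and $P$ be monads on $\C$, and let $U\colon\C^T\to\C$ be the forgetful functor.
\begin{enumerate}
\item $\mathrm{Lift}(T,P)$ is the space of algebras in $\End(U)$ lying over the monad $P$.
\item $\mathrm{Ext}(T,P)$ is the space of algebras in $\End(J)$ lying over the monad $T$.
\item $\mathrm{Comp}(T,P)$ is the space of cospans $P\to R\leftarrow T$ of monads on $\C$ for which the composite $PT\to RR\to R$ is invertible.
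\end{enumerate}
\end{defn}

These are the liftings to algebras, the extensions to the Kleisli category, and the composite monads. Their equivalence is classical for ordinary monads \cite{beck}, and we adapt the argument.

\begin{prop}\label{three}
For any monads $T$ and $P$ on $\C$, the spaces $\mathrm{Lift}(T,P)$, $\mathrm{Comp}(T,P)$ and $\mathrm{Ext}(T,P)$ are equivalent.
\end{prop}

\begin{proof}
We prove $\mathrm{Lift}\simeq\mathrm{Comp}$ for monads on an object $C$ of any $\X$ with Eilenberg--Moore objects. The case $\X=\mathbb{K}$ is then the first equivalence. The case $\X=\mathbb{K}^{\mathrm{op}}$, with $T$ and $P$ exchanged, is the second.

Write $F\dashv U\colon C^T\to C$ and $F'\dashv U'\colon C^P\to C$, and consider the space of all commutative squares
\[
\xymatrix{D\ar[r]^{V}\ar[d]_{W} & C^T\ar[d]^{U}\\ C^P\ar[r]_{U'} & C}
\]
with $U$ and $U'$ fixed. Eilenberg--Moore objects in $\FUN([1],\X)$ are computed pointwise. So (H1), applied in $\FUN([1],\X)$, and (H2) identify $\mathrm{Lift}$ with the union of those components where
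\begin{enumerate}
\item[(L)] $V$ is monadic, with left adjoint $\widetilde{F}$, and the mate $F'U\to W\widetilde{F}$ is invertible.
\end{enumerate}
Applied in $\X$, (H1) identifies $\mathrm{Comp}$ with the union of those components where
\begin{enumerate}
\item[(C)] $UV$ is monadic, with monad $R$, and $PT\to R$ is invertible.
\end{enumerate}
We show that the two conditions are equivalent.

Assume (C), and suppose first that $\X$ is the $(\infty,2)$-category of $\infty$-categories. The left adjoint $\widetilde{F}$ is defined on free $T$-algebras $a$. For these, the canonical map $PUa\to UV\widetilde{F}a$ is a component of $PT\to R$, so it is invertible. An arbitrary algebra $a$ is the colimit of a $U$-split simplicial object $a_\bullet$ of free algebras. Then $UV\widetilde{F}a_\bullet\simeq PUa_\bullet$ is split, so $\widetilde{F}a_\bullet$ has a colimit preserved by $UV$. This colimit is $\widetilde{F}a$, and $PUa\to UV\widetilde{F}a$ is invertible. As $U'$ is conservative, the mate in (L) is invertible.

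The functor $V$ is conservative. A $V$-split simplicial object is $UV$-split, so it has a colimit preserved by $UV$. Its image under $V$ has a colimit preserved by the conservative functor $U$, so $V$ preserves the former colimit too. Hence $V$ is monadic.

For general $\X$, apply this argument to each $\X(Z,-)$. The left adjoints obtained commute with precomposition by morphisms $Z'\to Z$. Indeed, this can be checked after applying the conservative morphism $UV$, where they become composition with $PU$. So $V$ has a left adjoint in $\X$, and (L) holds.

Now assume (L). Then $UV$ is a right adjoint, with monad $R=UV\widetilde{F}F$. By (H1), $V$ and $W$ factor through the reflection $K\colon D\to C^R$, say as $V_1K$ and $W_1K$. The map $PT\to R$ is the mate in (L) whiskered with $U'$ and $F$, so it is invertible. Thus the square $(V_1,W_1)$ satisfies (C), and therefore (L), with a left adjoint $\widetilde{F}_1$. In
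\[
F'U\to W_1\widetilde{F}_1\to W_1K\widetilde{F}\simeq W\widetilde{F}
\]
the first map and the composite are invertible. Since $W_1$ is conservative, $\widetilde{F}_1\to K\widetilde{F}$ is invertible. So $K$ is a map between monadic morphisms over $C^T$ which induces an equivalence of monads. It is therefore an equivalence, and (C) holds.
\end{proof}

\subsection{The Coherence Theorem}

\begin{thm}\label{inftythm}
Let $T$ and $P$ be monads on an $(\infty,2)$-category $\C$, at least one of which is lax- or oplax-idempotent. If the ordinary monad $hT$ distributes over $hP$ on the ordinary category $h\C$, then the spaces $\mathrm{Lift}(T,P)$, $\mathrm{Comp}(T,P)$ and $\mathrm{Ext}(T,P)$ are contractible. Otherwise they are empty.
\end{thm}

\begin{proof}
By Proposition \ref{three} we may work with any one of the three spaces. A point of $\mathrm{Ext}(T,P)$ extends $hT$ to the Kleisli category $h(\C_P)$ of $hP$, and so gives a Beck law. Conversely, let $\lambda$ be a Beck law. Passing to $\C^{\mathrm{co}}$ if necessary, we may assume that $P$ or $T$ is lax-idempotent.

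We use one general observation. Let $\mathcal{M}\to\mathcal{N}$ be a monoidal functor which is the inclusion of a subcategory. An algebra in $\mathcal{N}$ is a monoidal functor out of the category of finite ordinals. That category is generated under composition and sum by the unit and the multiplication. So if the underlying object, unit and multiplication of an algebra lie in $\mathcal{M}$, then its space of lifts to $\mathcal{M}$ is contractible.

\textsc{The case where $P$ is lax-idempotent.} The monad $-\circ P$ on $\FUN(\C,\C_P)$ is oplax-idempotent, since $Py\dashv\mu$. By (H3),
\[
J^*\colon\Fun(\C_P,\C_P)\to\Fun(\C,\C_P)
\]
is therefore a subcategory inclusion. Its objects are the functors $X$ for which $Xy\colon X\to XP$ is the left adjoint of a coreflection, and its morphisms are those with invertible mate. The monoidal functor $\End(J)\to\Fun(\C,\C)$ is a pullback of $J^*$, so it is also a subcategory inclusion. It remains to show that $JT$, $Ju$ and $Jm$ lie in the image of $J^*$.

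Propositions \ref{adjoint} and \ref{admissible}, applied in $h_2\C$, give coreflections
\[
(y_A)_*\dashv\id_{PA},\qquad(Ty_A)_*\dashv\lambda_A,\qquad(T^2y_A)_*\dashv\lambda_{TA}\cdot T\lambda_A.
\]
The mate of the naturality square of $JTy$ at $f\colon A\to B$ is a 2-cell
\[
PTf\cdot\lambda_A\to\lambda_B\cdot TPf.
\]
It is invertible by (N) and Lemma \ref{mate}. By (H2), $JTy$ has a right adjoint, and the unit is invertible because its components are. So $JT$ lies in the image. So do $J$ and $JT^2$, because $\End(J)$ is a monoidal subcategory. The mates associated with $Ju$ and $Jm$ have components
\[
Pu_A\to\lambda_A\cdot u_{PA},\qquad Pm_A\cdot\lambda_{TA}\cdot T\lambda_A\to\lambda_A\cdot m_{PA}.
\]
These are invertible by (T1), (T2) and Lemma \ref{mate}. Hence $\mathrm{Ext}(T,P)$ is contractible.

\textsc{The case where $T$ is lax-idempotent.} By (H3) and Lemma \ref{algebras}, $\C^T$ is the locally full subcategory of $\C$ on the $hT$-algebras and their morphisms. So $\End(U)\to\Fun(\C,\C)$ is a subcategory inclusion. Its objects are the functors preserving $\C^T$. Its morphisms are the transformations whose components at objects of $\C^T$ lie in $\C^T$. The Beck law lifts $hP$ to $hT$-algebras, which shows that $P$, $y$ and $\mu$ belong to this subcategory. Hence $\mathrm{Lift}(T,P)$ is contractible.
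\end{proof}

Comparing Theorems \ref{mainthm} and \ref{inftythm}, we see that under their hypothesis the lifting problems for $\C$, for $h_2\C$ and for $h\C$ all have the same answer, and each has at most one solution.

\end{document}
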